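\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\title{Largest $4$-uniform set systems with VC-dimension $3$,\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest $4$-uniform set system on $[n]$ with VC-dimension $3$ has size $\binom{n-1}{3}+n+O(1)$, which confirms a conjecture of Tran and Xu up to an additive constant. For all $d\ge2$ and $n\ge10d^2$, we also determine the second-order term of the $(d+1)$-uniform problem up to a factor $O(\log^2d)$.
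\end{abstract}

\section{Introduction}
A set system $\cF$ \emph{shatters} a set $S$ if each subset of $S$ has the form $F\cap S$ with $F\in\cF$. The \emph{VC-dimension} of $\cF$ is the maximum size of a shattered set. The largest subfamily of $2^{[n]}$ with given VC-dimension has been known since the work of Sauer~\cite{Sa}, Shelah~\cite{Sh}, and Vapnik and Chervonenkis~\cite{VC}. The uniform version, which goes back to Erd\H{o}s~\cite{Er} and to Frankl and Pach~\cite{FP}, is still open.

\begin{ques}\label{question}
For $d\ge2$ and $n\ge2d+2$, determine the maximum size $M_d(n)$ of a family $\cF\subseteq\binom{[n]}{d+1}$ with VC-dimension at most $d$.
\end{ques}

Frankl and Pach~\cite{FP} proved $M_d(n)\le\binom nd$. After improvements in~\cite{MZ,GXYZZ}, Chao, Xu, Yip and Zhang~\cite{CXYZ} showed that the main term for fixed $d$ is $\binom{n-1}{d}$. The best general upper bound, due to Yang and Yu~\cite{YY}, is $\binom{n-1}{d}+O_d(n^{d-2})$.

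In the other direction, Ahlswede and Khachatrian~\cite{AK} proved $M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}$, and Mubayi and Zhao~\cite{MZ} conjectured that equality holds for large $n$. Wang, Xu and Zhang~\cite{WXZ} confirmed this for $d=2$ by proving $M_2(n)=\binom{n-1}{2}+1$ for $n\ge7$. For every $d\ge3$ the conjecture was disproved by Tran and Xu~\cite{TX} and, independently, by Zhao and Ge~\cite{ZG}. For $d=3$ both constructions give
\[
M_3(n)\ge\binom{n-1}{3}+n-3,
\]
and Tran and Xu conjectured that this is sharp for large $n$. The upper bound of Yang and Yu leaves a gap of order $n$ here. Our main result reduces the gap to a constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge8$, every $\cF\subseteq\binom{[n]}{4}$ with VC-dimension at most $3$ satisfies $|\cF|\le\binom{n-1}{3}+n+C$.
\end{theorem}

Hence $M_3(n)=\binom{n-1}{3}+n+O(1)$. We do not determine the constant, so the exact form of the Tran--Xu conjecture remains open. The first step of the proof works in every dimension and gives the following.

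\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $d\ge2$ and $n\ge10d^2$,
\[
M_d(n)\le\binom{n-1}{d}+C(\log d)^2\binom{n}{d-2}.
\]
\end{theorem}

In this range $\binom{n-4}{d-2}\ge\frac12\binom{n}{d-2}$, so the error term is optimal apart from the factor $O(\log^2d)$. For comparison, the argument in~\cite{YY} contains an error term $400d^2n^{d-2}$.

We work with witnesses of maximum size, as in~\cite{CXYZ,WXZ}. Two further ideas are taken from Yang and Yu~\cite{YY}: counting relative to a typical vertex, and the observation that many competing witnesses force many sets out of the shadow.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
\subsection{Notations and preliminary structural results}
Let $d\ge2$ and $n\ge10d^2$, and let $\cF\subseteq\binom{[n]}{d+1}$ have VC-dimension at most $d$. We may assume that $|\cF|\ge\binom{n-1}{d}$. Put $N=\binom{n}{d-2}$. All implied constants are absolute. A \emph{member} is a member of $\cF$, and juxtaposition denotes union, so that $Tuv=T\cup\{u,v\}$.

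No member $F$ is shattered, so some $B\subsetneq F$ is not of the form $F\cap F'$ with $F'\in\cF$. Fix such a set $B_F$ of maximum size. We call $B_F$ the \emph{witness} of $F$, the set $A_F=F\setminus B_F$ its \emph{cover}, and $|A_F|$ its \emph{level}. We constantly use the fact that
\begin{equation}\label{eq:cover}
\text{every member containing }B_F\text{ meets }A_F.
\end{equation}
A \emph{level-$j$ witness} is a set $B=B_F$ with $F$ of level $j$, and the \emph{covers of $B$} are the sets $A_F$ with $B_F=B$.

A \emph{face} is a $d$-subset of $[n]$, and the \emph{facets} of a member are the faces inside it. Let $\deg(S)$ be the number of members containing the face $S$. We call $S$ \emph{missing} if $\deg(S)=0$ and \emph{private} if $\deg(S)=1$. A member has level $1$ exactly when it has a private facet. Let $\mu$ be the number of missing faces and $\nu$ the number of faces of degree at least $2$. Let $\mu_v$ and $\nu_v$ count those among them that contain $v$.

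The first lemma is a quantitative form of a lemma in~\cite{CXYZ}, obtained by the branching argument of Erd\H{o}s and Lov\'asz~\cite{EL}.

\begin{lemma}\label{lem:branch}
A level-$j$ witness has at most $j^j$ covers.
\end{lemma}
\begin{proof}
Let $B$ be the witness, and let $Y$ be a proper subset of one of its covers $A_F$. By the maximality of $B_F$, some member $F'$ has $F'\cap F=F\setminus Y$. The $j$-set $F'\setminus B$ avoids $Y$ and meets every cover of $B$. So every cover containing $Y$ contains one of $j$ specified sets of size $|Y|+1$. Start from $Y=\emptyset$ and iterate $j$ times.
\end{proof}

Thus at most $j^j\binom{n}{d+1-j}$ members have level $j$. The ratio of consecutive bounds is at most $e(j+1)(d+1-j)/(n-d)<1/2$. Hence at most $4\binom{n}{d-1}$ members have level $2$, and at most $54N$ have level at least $3$. Members of level $1$ have distinct private witnesses, so
\begin{equation}\label{eq:nu}
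\nu\le\binom nd-|\cF|+4\binom{n}{d-1}+54N=O\left(\binom{n}{d-1}\right).
\end{equation}

\begin{lemma}\label{lem:adjacent}
Let $Cu$ and $Cu'$ be distinct level-$2$ witnesses with disjoint covers $A$ and $A'$. If $u\notin A'$, then $Cuu'$ is missing.
\end{lemma}
\begin{proof}
If $u'\in A$, then the member $Cu\cup A$ contains $Cu'$ and avoids $A'$, contrary to~\eqref{eq:cover}. So $u'\notin A$, and a member $Cuu'w$ would have $w\in A\cap A'$.
\end{proof}

\subsection{Counting relative to a vertex}
\begin{defn}\label{def:pivot}
Fix a vertex $v$. A face $S\not\ni v$ is \emph{closed} if $Sv\in\cF$, and \emph{open} otherwise. Let $F=Tyz$ be a member of level $2$ with $B_F=T$ and $v\notin F$. Only $Tyv$ and $Tzv$ can be members containing $Tv$.
\begin{enumerate}[(1)]
\item If neither is a member, then $F$ is \emph{void}.
\item If both are members, then $F$ is \emph{double}.
\item If $Tzv\in\cF$ and $Tyv\notin\cF$, then $F$ is \emph{regular} with \emph{head} $z$, and $F$ \emph{claims} the face $Ty$.
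\end{enumerate}
\end{defn}

A claimed face is open and has degree at least $2$. Two members claiming the same face have different heads, hence different witnesses, and therefore disjoint covers. Let $\rho_v$ be the number of regular members minus the number of claimed faces. Let $\sigma_v$ be the number of open faces that are neither claimed nor the witness of a member of level $1$.

Members containing $v$ correspond to closed faces, and the witness of a level-$1$ member avoiding $v$ is open. At most $4\mu_v$ members are void and at most $4\nu_v$ are double. Therefore
\begin{equation}\label{eq:count}
|\cF|\le\binom{n-1}{d}-\sigma_v+\rho_v+4\mu_v+4\nu_v+54N.
\end{equation}

\begin{lemma}\label{lem:rho}
For every $v$ we have $\rho_v\le\mu/4+O(N\log^2d)$.
\end{lemma}
\begin{proof}
There are at least $\rho_v/2$ disjoint pairs of members such that the two members of each pair claim the same face. By Lemma~\ref{lem:branch}, we can keep a seventh of these pairs so that all their witnesses are distinct. Color the vertices red and blue at random, and keep the pairs in which one cover is entirely red and the other entirely blue. For some coloring, at least $\rho_v/112$ pairs remain. Give each witness the color of its cover.

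Put $H=\sum_{i=1}^d1/i$ and $\lambda=448H$. We delete the pairs one at a time, and all the following quantities refer to the pairs not yet deleted. For a $(d-2)$-set $C$, let $r(C)$ be the number of red witnesses containing it. For a face $M$, let $b(M)$ be the number of blue witnesses inside it. For a red witness $T$, let $\ell(T)\ge1$ be the number of $(d-2)$-subsets of $T$ that lie in a blue witness. Choose $T$ with $\ell=\ell(T)$ maximum. Then $b(M)\le\ell$ for every face $M$ containing a red witness, because the blue witnesses in $M$ meet that red witness in distinct $(d-2)$-sets.

Suppose that one of the $\ell$ subsets $C$ of $T$ has $r(C)\ge\lambda\ell+2$, and let $T'\supset C$ be blue. By Lemma~\ref{lem:adjacent}, at least $\lambda\ell$ missing faces $M$ contain both $T'$ and a red witness. Delete the pair of $T'$, and charge $1/(\lambda b(M))$ to each such $M$. Otherwise all $\ell$ subsets have $r(C)\le(\lambda+2)\ell$. In this case delete the pair of $T$, and charge $(\lambda+2)/r(C)$ to each of these subsets.

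Each deletion is charged at least $1$ in total. Whenever $M$ or $C$ is charged, $b(M)$ or $r(C)$ drops by one. So each missing face receives at most $H/\lambda=1/448$. Each $C$ is charged only while $r(C)\le(\lambda+2)d$, so it receives $O(\log^2d)$. Thus $\rho_v/112\le\mu/448+O(N\log^2d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Average~\eqref{eq:count} over $v$, and let $\bar\sigma$ be the average of $\sigma_v$. The average of $\mu_v$ is $d\mu/n\le\mu/20$. The average of $\nu_v$ is $d\nu/n=O(N)$ by~\eqref{eq:nu}. Since $\sigma_v\ge\mu-\mu_v$, we have $\bar\sigma\ge0.95\mu$, and so $\mu/4+\mu/5\le\bar\sigma/2$. Lemma~\ref{lem:rho} now gives
\begin{equation}\label{eq:first}
|\cF|-\binom{n-1}{d}+\frac{\bar\sigma}{2}=O(N\log^2d).\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
From now on $d=3$ and $n$ is sufficiently large. By~\eqref{eq:nu} and~\eqref{eq:first},
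\[
\bar\sigma=O(n),\qquad\mu=O(n),\qquad\nu=O(n^2).
\]
If a member $F$ has two private facets, then one of them is counted by $\sigma_v$ for every $v\notin F$. So there are $O(n)$ such members.

\subsection{Technical overview}
A family of $4$-sets that contains no cycle modulo $2$ has at most $\binom{n-1}{3}$ sets. We will discard at most $n+\mu+O(1)$ members and show that the rest, after a local modification, contains no cycle. The missing faces then pay back the term $\mu$ (Lemma~\ref{lem:exchange}). The main task is to charge the discarded members to vertices, one per vertex, and to pay for any surplus with missing faces.

The argument splits according to the sunflowers formed by the members of level $3$. If there is a large sunflower whose kernel has at most two elements, then two vertices meet almost all members of level at least $2$, and we describe the cycles directly (Section~\ref{sec:small}). Otherwise almost every member of level $3$ has only one vertex outside a bounded set, and we refine the count~\eqref{eq:count} (Section~\ref{sec:three}). Discarding members never changes witnesses, levels or degrees, which always refer to the whole of $\cF$.

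\subsection{Cycles, triangles and clashes}
A \emph{cycle} is a non-empty family of $4$-sets in which every face lies in an even number of sets. A member of level $1$ lies in no cycle of $\cF$, and the sets of a cycle have no common vertex.

\begin{lemma}\label{lem:exchange}
Fix $v$, and partition $\cF$ into $\cX$, $\mathcal A$ and $\cR$. Suppose that the members of $\mathcal A$ are assigned distinct open facets, none of which lies in a member of $\cR$, and that $\cR$ contains no cycle. Then
\[
|\cF|\le\binom{n-1}{3}+|\cX|-\mu+\mu_v.
\]
\end{lemma}
\begin{proof}
Add to $\cR$ the set $Sv$ for each assigned face $S$ and for each missing face $S\not\ni v$. In the new family such a face $S$ lies only in $Sv$, so there is still no cycle. The boundaries of its sets are therefore linearly independent over $\mathbb F_2$. They lie in the span of the boundaries of the $\binom{n-1}{3}$ four-element sets through $v$.
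\end{proof}

It thus suffices to satisfy the hypotheses of Lemma~\ref{lem:exchange} with
\begin{equation}\label{eq:goal}
\mu_v=O(1)\qquad\text{and}\qquad|\cX|\le n+\mu+O(1).
\end{equation}

Let $F=Tyz$ have level $2$ and witness $T$. For $w\notin F$, only $Tyw$ and $Tzw$ can be members containing $Tw$. If both are members, we call $w$ an \emph{apex} of $F$, and $(F,Tyw,Tzw)$ a \emph{triangle} of $F$. Note that $w$ is an apex whenever $Tyw$ is a member of level at least $2$. Likewise, a cycle of $\cF$ that contains $F$ contains a triangle of $F$.

Two members of level $2$ \emph{clash} at a common facet if their witnesses are distinct and both lie in that facet. We can then write them as
\begin{equation}\label{eq:clash}
\begin{aligned}
&cxx'a,&&\text{with witness }cx\text{ and cover }\{x',a\},\\
&cxx'b,&&\text{with witness }cx'\text{ and cover }\{x,b\}.
\end{aligned}
\end{equation}
The clash has \emph{base} $c$, \emph{tips} $x,x'$ and \emph{frame} $Q=\{x,x',a,b\}$. Since $b$ is an apex of the first member and $a$ is an apex of the second, $c$ forms a member with every triple of $Q$.

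\begin{lemma}\label{lem:clash}
Consider a clash with base $c$ and frame $Q$.
\begin{enumerate}[(1)]
\item If $u\in Q$ and $cu$ is a level-$2$ witness, then its covers lie in $Q$.
\item Consider a second clash with base $c$ and a different frame. Then the tips of each clash lie outside the frame of the other. Each tip of either clash forms a missing face with $c$ and some tip of the other.
\end{enumerate}
In particular, $r$ clashes with base $c$ and distinct frames yield at least $r(r-1)$ missing faces, and only $O(n)$ members take part in clashes.
\end{lemma}
\begin{proof}
A cover of $cu$ meets all three pairs in $Q\setminus\{u\}$, which gives (1). Let $Q'$ be the second frame. If $x\in Q'$, then (1) gives $x',a\in Q'$ and then $b\in Q'$, so $Q=Q'$. This proves the first part of (2). It follows that $\{x',a\}$ can meet a cover of the second clash only in $a$. So it is disjoint from one of the two covers, and Lemma~\ref{lem:adjacent} applies. Finally, $r\le1+r(r-1)$ shows that at most $n+3\mu$ pairs $(c,Q)$ occur.
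\end{proof}

\subsection{Key lemma: Few members lie in cycles}
\begin{lemma}\label{lem:K}
There is a set $K$ of at most two vertices with the following properties.
\begin{enumerate}[(1)]
\item Only $O(1)$ level-$2$ witnesses meet $K$.
\item There are $O(n)$ pairs $T$ such that, for some $z\notin K\cup T$, at most one member containing $T$ avoids $z$.
\item There are $O(n)$ triangles of members whose cover avoids $K$.
\item Only $O(n)$ members lie in cycles of $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $T$ \emph{pure} with \emph{center} $z\notin T$ if $T$ lies in no missing face and at most one member containing $T$ avoids $z$. Only $O(n)$ pairs lie in missing faces, so for (2) it suffices to count pure pairs. Let $E(T)$ consist of $z$ and the two further vertices of the exceptional member, if there is one. For $w\notin T\cup E(T)$, the set $Twz$ is a member, and it is the only member containing $Tw$. In particular the center is unique. Let $\Gamma_z$ be the graph of pure pairs with center $z$.

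If $pp'$ and $pp''$ have different centers, then $p''\in E(pp')$ or $p'\in E(pp'')$. As $|E(T)|\le3$, each vertex has positive degree in at most $7$ of the graphs. Hence, by deleting $O(n)$ edges in total, we obtain subgraphs $\Gamma'_z$ that are empty or have minimum degree at least $48$ on their vertex sets $V_z$. The same observation shows that the sets $V_z$ are disjoint, since $48^2>6\cdot48$.

By averaging, choose $v$ with $V_v=\emptyset$, with $\sigma_v=O(n)$ and $\nu_v=O(n)$, and such that only $O(n)$ faces of degree $2$ are closed. For $p\in V_z$ and $q\in V_{z'}$ with $z\ne z'$, call $(p,q)$ \emph{bad} if one of the following holds.
\begin{enumerate}[(a)]
\item We have $q\in E(pp')$ for all but at most two edges $pp'$ of $\Gamma'_z$. This includes the case $q=z$.
\item We have $v\in\{p,q\}$, or $\deg(pqv)\ge2$, or $pqz$ is counted by $\sigma_v$.
\item The face $pqz$ is claimed by a member with witness $qz$.
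\end{enumerate}
For each $p$, at most three vertices $q$ satisfy (a). So $O(n)$ pairs satisfy (a) or (b). For each $q$ and $z$, at most four of the at least $49$ vertices $p\in V_z$ satisfy (c).

\begin{claim}
If neither $(p,q)$ nor $(q,p)$ is bad, then $pq$ is a level-$2$ witness with cover $\{z,z'\}$.
\end{claim}
\begin{poc}
By (a), the faces $pqz$ and $pqz'$ have degree at least $3$. By (b), each is closed or claimed, and they are not both closed. Say that $pqz$ is claimed. The witness of the claiming member is not $qz$, by (c). It is not $pz$ either, since $\deg(pzp')\ge n-5$ for at least $48$ vertices $p'$. So it is $pq$. Its cover contains every $u$ with $\deg(pqu)\ge3$.
\end{poc}

List the sets $V_z$ in decreasing order of size. Let $W_1,W_2,W_3$ be the unions of those in positions congruent to $1,2,3$ modulo $3$, so that $|W_1|\ge|W_2|\ge|W_3|$. If a triple in $W_1\times W_2\times W_3$ contains no bad pair, then it is a missing face: a fourth vertex would have to lie in three covers with empty intersection. Therefore
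\[
\Big(1-\frac{24}{49}\Big)|W_1||W_2||W_3|-O(n)|W_1|\le\mu=O(n),
\]
which gives $|W_3|=O(\sqrt n)$. So all the sets $V_z$ except the first two contain $O(\sqrt n)$ vertices in total, and these span $O(n)$ edges. Let $K$ consist of those of the first two centers $z$ for which $|\Gamma_z|>9n$. Then (2) holds.

For (1), suppose that $z\in K$ and that $q_1z,q_2z,q_3z$ are level-$2$ witnesses, and fix a cover for each. Some $T\in\Gamma_z$ avoids the three vertices $q_i$ and these covers. Then $Tq_iz\notin\cF$ for each $i$, so $E(T)\setminus\{z\}$ contains all three $q_i$, which is impossible.

For (3), let $w$ be an apex of a member $F$ with $A_F\cap K=\emptyset$. The face $S=B_Fw$ has degree $2$, and each face arises from $O(1)$ triangles. By the choice of $v$, all but $O(n)$ of these faces are claimed. The claiming member is $Sz$ with $z\in A_F$. If its witness is $T$, then every member containing $T$ and avoiding $z$ contains $S$, so there is only one such member. Now (2) applies.

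For (4), let $\mathcal E$ consist of the following members:
\begin{itemize}
\item those of level at least $3$;
\item those of level $2$ whose witness meets $K$;
\item those of level $2$ that have an apex and whose cover avoids $K$;
\item if $K=\{a,b\}$, all pairs $Sa,Sb$ of members of level $2$ whose witnesses both lie in the face $S$.
\end{itemize}
Two members as in the last item either clash, or have the same witness $T$ with covers $\{y,a\}$ and $\{y,b\}$. In the latter case at most one member containing $T$ avoids $y$, and (2) applies. So $|\mathcal E|=O(n)$.

A member outside $\mathcal E$ that lies in a cycle has level $2$, and has a triangle $(Tyz,Tyw,Tzw)$ in that cycle. Suppose that none of these three members is in $\mathcal E$. Then their witnesses avoid $K$ and their covers meet $K$. So $K$ consists of two of $y,z,w$, and two of the three members are as in the last item, a contradiction. Each member of $\mathcal E$ lies in $O(1)$ triangles, and (4) follows.
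\end{proof}

\subsection{Sunflowers of level $3$}
Let $R$ be a constant that is large compared with the constant in $\mu=O(n)$. Call a set $Y$ \emph{large} if there are $R$ members of level $3$ whose covers contain $Y$ and which are pairwise disjoint outside $Y$. If $Y$ is not large, a maximal collection of such members gives a set $Z(Y)$ of fewer than $4R$ vertices. This set avoids $Y$ and meets every member of level $3$ whose cover contains $Y$.

Start from $Y=\emptyset$. Whenever $Y$ is not large and $|Y|\le2$, pass to all sets $Yu$ with $u\in Z(Y)$. Let $Z$ be the union of the sets $Z(Y)$ over all non-large sets $Y$ that arise, so that $|Z|=O(1)$. A \emph{kernel} is a large subset of $Z$. By construction,
\begin{equation}\label{eq:kernel}
\text{if $F$ has level $3$ and $B_F\not\subseteq Z$, then $A_F$ contains a kernel.}
\end{equation}

Call a pair \emph{heavy} if it is not contained in $Z$ and lies in at least $36$ missing faces. We discard the $O(1)$ members whose witness is contained in $Z$; these include all members of level $4$. We also discard the members with a heavy witness. For each heavy pair we charge $1/9$ to every missing face containing it. This pays for the latter members, and charges each missing face at most $1/3$. The remaining members are \emph{live}.

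\begin{lemma}\label{lem:kernel}
Let $\{s\}$ be a level-$3$ witness.
\begin{enumerate}[(1)]
\item Some vertex $p$ lies in all covers of $\{s\}$ and is such that $sp$ is not a level-$2$ witness.
\end{enumerate}
Now let $Y$ be a kernel with $|Y|\le2$.
\begin{enumerate}[(1),resume]
\item If $s\notin Y$, then the vertex $p$ in (1) can be chosen in $Y$.
\item If $F$ is live of level $2$ and $B_F\cap Y=\emptyset$, then some $z\in Y\cap A_F$ has $\deg(B_Fz)\ge10$.
\end{enumerate}
In particular, every live member of level at least $2$ meets $Y$.
\end{lemma}
\begin{proof}
Let $U$ consist of $s$ and the vertices of its covers, so that $|U|\le82$. There are $\Omega(n^2)$ non-missing faces $suu'$ with $u,u'\notin U$. The fourth vertex of a member containing such a face lies in all covers of $\{s\}$. So one such vertex $p$ has $sp$ in more than $2n$ members. A level-$2$ witness lies in fewer than $2n$ members, which proves (1).

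Let $F_1,\dots,F_R$ be members showing that $Y$ is large, with witnesses $\{s_i\}$. For (2), use only the faces $ss_iu$ for which $F_i\setminus Y$ avoids $U$ and $u\notin U\cup F_i$. At least $(R-82)(n-86)/2-\mu>4n$ of them are not missing. Now the fourth vertex also lies in $A_{F_i}\cap U\subseteq Y$.

For (3), there are at least $R-39$ indices $i$ such that $F_i\setminus Y$ avoids $F$ and $B_Fs_i$ is not missing. For these indices, a member $B_Fs_iz$ has $z\in A_F\cap A_{F_i}\subseteq Y$.
\end{proof}

\subsection{When some kernel has at most two elements}\label{sec:small}
A \emph{live cycle} is a cycle consisting of live members. We will destroy all live cycles by discarding at most $n+\mu/2$ further members. This suffices for~\eqref{eq:goal}. Indeed, choose $v$ with $\mu_v=O(1)$, and let $\mathcal A$ consist of the live members of level $1$ that avoid $v$, each assigned its witness.

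If some kernel has at most one element, then there is no live cycle, by Lemma~\ref{lem:kernel}. So assume that the smallest kernels have two elements. Any two such kernels $Y,Y'$ intersect. To see this, apply Lemma~\ref{lem:kernel}(2) to a member in the sunflower of $Y'$ that avoids $Y\setminus Y'$.

\subsubsection{There are two kernels $\{a,y\}$ and $\{a,z\}$}
Every live cycle has a member avoiding $a$, and such a member has the form $Pyz$. Let $\Gamma$ be the graph of all pairs $P$ arising in this way. We discard the members $Pyz$ with $P\in\Gamma$, and show that $|\Gamma|\le n$.

The other members through $Py$ and $Pz$ in the cycle must be $Pya$ and $Pza$. So for $P\in\Gamma$ and $k\in\{a,y,z\}$, the set $F_k(P)=P\cup(\{a,y,z\}\setminus\{k\})$ is a live member. Map each edge of $\Gamma$ that contains a vertex of degree $1$ to such a vertex. It remains to map the other edges injectively to their endpoints.

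Let $P=ct$ be one of these edges. The witness of $F_k(P)$ is not contained in $\{a,y,z\}$. It is not of the form $ck'$ with $k'\in\{a,y,z\}$ either: if $ct'$ is another edge of $\Gamma$, then the member $ct'kk'$ would violate~\eqref{eq:cover}. So the witness is $P$ or a vertex of $P$. In the latter case we say that this vertex \emph{owns} $(P,k)$. We record two facts.
\begin{enumerate}[(i)]
\item If $\deg(Pk)\ge10$, then $(P,k)$ has an owner, and this owner owns no other $(P',k)$. Indeed, otherwise a suitable member $Pku$ violates~\eqref{eq:cover}.
\item By Lemma~\ref{lem:kernel}(2), a vertex that owns $(P,a)$ owns nothing of the form $(P',y)$ or $(P',z)$. If $\{y,z\}$ is also a kernel, then no vertex owns both some $(P,y)$ and some $(P',z)$.
\end{enumerate}
We now find $k=k(P)$ with $\deg(Pk)\ge10$.

If $\{y,z\}$ is a kernel, then by (ii) one of the three members $F_k(P)$ has witness $P$, and Lemma~\ref{lem:kernel}(3) gives $k(P)$.

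Suppose that $\{y,z\}$ is not a kernel. If $F_a(P)$ has witness $P$, then Lemma~\ref{lem:kernel}(3) with $Y=\{a,z\}$ gives $k(P)=z$. If $F_a(P)$ has witness $\{c\}$, then $t\in Z$ by~\eqref{eq:kernel}. Hence $F_y(P)$ has witness $P$, by (ii), and Lemma~\ref{lem:kernel}(3) with $Y=\{a,y\}$ gives $k(P)=a$.

Map $P$ to the owner of $(P,k(P))$. By (i) and (ii) this map is injective.

\subsubsection{The only kernel with two elements is $\{a,b\}$}
If $S$ is a face avoiding $a$ and $b$, then a live cycle contains $Sa$ if and only if it contains $Sb$. Call $S$ \emph{shared} if some live cycle contains both. Every live cycle has a member avoiding $b$, so it contains $Sa$ for some shared $S$. These faces play the role of the overlap in the lifting construction of Zhao and Ge~\cite{ZG}. We give each shared face $S$ a \emph{slot} $c\in S$.
\begin{itemize}
\item \emph{Type 1.} For some $c\in S$, we have $B_{Sa}=ca$ or $B_{Sb}=cb$. Choose one such $c$.
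\item \emph{Type 2.} Both witnesses lie in $S$, and one of them is a singleton $\{c\}$. Then $S\setminus\{c\}\subseteq Z$ by~\eqref{eq:kernel}, so the other witness also contains $c$.
\item \emph{Type 3.} Both witnesses are pairs in $S$. They are distinct by Lemma~\ref{lem:kernel}(3), so $Sa$ and $Sb$ clash. Let $c$ be the base.
\end{itemize}

\begin{claim}\label{cl:type1}
Let $S$ have type 1 and slot $c$. If $S'$ is shared and has slot $c$, then every live cycle containing $S'a$ contains $Sa$.
\end{claim}
\begin{poc}
By symmetry let $S=cuu'$ with $B_{Sa}=ca$. If $S'\ne S$, then by~\eqref{eq:cover} we may write $S'=cuw$ with $w\ne u'$. Take a live cycle containing $S'a$. Its other member through $cwa$ is $cwu'a$, so $cwu'b\in\cF$.

Suppose that $S'$ has type 2 or 3. Then $B_{S'a}$ is $cu$, $cw$ or $\{c\}$. The member $Sb$ rules out $cu$, and the member $cwu'b$ rules out $cw$. Lemma~\ref{lem:kernel}(2) rules out $\{c\}$, because $ca$ is a level-$2$ witness. So $S'$ has type 1, and $\{u,w\}$ is a cover of $ca$ or of $cb$.

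If the cycle does not contain $Sa$, then it contains some $cuw'a$ with $w'\notin\{w,u'\}$, and hence also $cu'w'a$. Either $w'=b$, or $cu'w'b$ is a member too. In both cases each of $ca$ and $cb$ lies in a member avoiding $\{u,w\}$, a contradiction.
\end{poc}

\begin{claim}\label{cl:type2}
If $S$ has type 2 and slot $c$, then no other face of type 2 or 3 has slot $c$.
\end{claim}
\begin{poc}
Say that $B_{Sa}=\{c\}$. By Lemma~\ref{lem:kernel}(2), every cover of $\{c\}$ contains $a$. So if $S'$ has type 2 or 3 and slot $c$, then we can write $S'=cxy$ with $B_{S'b}=cy$. By Lemma~\ref{lem:kernel}(3), $\deg(cyb)\ge10$. Applying~\eqref{eq:cover} to $Sa$ gives $y\in S$. Now $Sa$ contains $cy$ and must meet $\{x,b\}$, so $S=S'$.
\end{poc}

By these claims, one discard suffices for each vertex that is the slot of a face of type 1 or 2. For any other vertex $c$, discard $Sa$ for all $r_c$ shared faces $S$ with slot $c$. By Lemma~\ref{lem:clash}, these clashes yield $r_c(r_c-1)$ missing faces, each the union of two of their witnesses.

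A pair that is the witness of $Sa$ or $Sb$ and lies in $S$ is contained in no other shared face, by~\eqref{eq:cover}. Hence each of these missing faces is counted for only one $c$. Since $r_c\le1+r_c(r_c-1)/2$, we discard at most $n+\mu/2$ members, as required.

\subsection{When every kernel has three elements}\label{sec:three}
This case includes the possibility that there is no kernel. By~\eqref{eq:kernel}, a live member of level $3$ has exactly one vertex $c$ outside $Z$, and its witness is $\{c\}$. For each such $c$, fix $p=p(c)$ as in Lemma~\ref{lem:kernel}(1).

Live members have no heavy witness. So by Lemma~\ref{lem:clash}(2), the clashes between live members have at most $36$ frames at each base. We discard the $O(1)$ members in such clashes with base in $Z$, and the $O(1)$ members of level $2$ whose witness meets $K$.

Using Lemma~\ref{lem:K} and averaging, choose $v\notin Z$ with $\mu_v=O(1)$ such that there are only $O(1)$ members of each of the following kinds:
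\begin{itemize}
\item members that contain $v$ and lie in a cycle of $\cF$;
\item void members, and double members whose cover avoids $K$;
\item regular members $F$, with head $z$, such that $B_Fzv$ has two private facets.
\end{itemize}
Discard these as well. A member is \emph{active} as long as it avoids $v$ and has not been discarded. The following properties hold.
\begin{enumerate}[(A1)]
\item An active member of level $2$ is regular or double, and its witness avoids $K$. If it is double, then its cover meets $K$.
\item No two active regular members have witnesses $ck,ck'$ and heads $k',k$ respectively.
\item No clash between active members has its base in $Z$.
\end{enumerate}

\begin{claim}\label{cl:double}
Let $F=Tyz$ be active with witness $T$ of size $2$, and let $G=Tyw\ne F$ be active and double. Then $w\in K$, the face $Ty$ is closed, and $F$ and $G$ clash at $Ty$.
\end{claim}
\begin{poc}
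The face $Tw$ lies only in $G$ and $Tzw$, so it is open. Both facets of $G$ that contain $B_G$ are closed, so $y\in B_G$. Since $A_G$ meets $K$ and $T$ does not, we get $w\in A_G\cap K$. Hence $B_G\subset Ty$.
\end{poc}

\subsubsection{The final discards}
We perform three steps in order, and keep a weighted \emph{record} of the discards.

\emph{Step 1.} Suppose that a face is claimed by $q\ge2$ active members. They clash pairwise, and $q\le3$. Discard all but one of them, keeping one whose cover meets $K$ if possible. If $q=2$, record the clash with weight $1$. If $q=3$, record the three clashes with weight $2/3$ each. These records have kind (R).

\emph{Step 2.} As long as two active double members clash, discard one of them, and record the clash with weight $1$. These records have kind (D).

\emph{Step 3.} Consider a triangle $(F,G,G')=(Tyz,Tyw,Tzw)$ of active members, where $B_F=T$ and $G$ has level $3$. Let $\{c\}$ be the witness of $G$. Then $T=ck$ and $k,y,w\in Z$. As long as there is such a triangle of one of the following kinds, discard $F$ and make a record of weight $1$.
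\begin{itemize}
\item[(H)] $F$ is regular with head $z$, and $G'$ is double.
\item[(S1)] $F$ is regular with head $z$, we have $w=p(c)$, and $G'$ claims $Tw$.
\item[(S2)] $G'$ has level $3$.
\end{itemize}

In case (H), Claim~\ref{cl:double} shows that $w\in K$ and that $F$ and $G'$ clash. By (A3) the base is $c$, and we record this clash.

In case (S1), the witness of $G'$ is neither $kp$ nor $cp$, so it is $ck$. Hence $G$ is the only member that contains $ck$ and avoids $z$, and $p$ is the only apex of $F$.

In case (S2), both $\{k,y,w\}$ and $\{k,z,w\}$ are covers of $\{c\}$. As $p\ne k$, we again have $w=p$.

We call the records of kinds (S1) and (S2) \emph{single}. A single record has \emph{base} $c$, one \emph{tip} $k$, and \emph{frame} $\{k,y,z,p\}$. The total weight of all records equals the number of members discarded in the three steps.

\begin{claim}\label{cl:valid}
Let $\cX$ be the set of all discarded members. Then $\cF\setminus\cX$ has a partition into $\mathcal A$ and $\cR$ as in Lemma~\ref{lem:exchange}.
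\end{claim}
\begin{poc}
Assign to each active member of level $1$ its witness, and to each active regular member the face it claims. By Claim~\ref{cl:double}, none of these faces lies in an active double member.

Next let $G$ be active of level $3$, with witness $\{c\}$, and suppose that a facet of $G$ is claimed by an active member $F$. If possible, choose this facet to be $G\setminus\{p\}$. Write $F=Tyz$ and $G=Tyw$, where $T=B_F\ni c$. Then $w$ is an apex of $F$, and $Tw$ is an open face lying only in $G$ and $G'=Tzw$. By (H) and (S2), $G'$ is not an active member that is double or has level $3$.

Moreover, no active member claims $Tw$. If $w=p$, this follows from (S1). If $w\ne p$, then $y=p$ because $T\ne cp$, so $Tw=G\setminus\{p\}$ and it follows from our choice of facet. Assign $Tw$ to $G$.

Let $\mathcal A$ consist of the members that were assigned a face, and let $\cR=\cF\setminus(\cX\cup\mathcal A)$. The assigned faces are distinct and open, and lie in no member of $\cR$.

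A cycle in $\cR$ consists of active members that are double or have level $3$. Suppose that it contains a double member $F$. Then it contains a triangle of $F$. By (S2), a second member of this triangle is double, and it clashes with $F$ by Claim~\ref{cl:double}. This contradicts Step 2. So all members of the cycle have level $3$. Let $G$ be one of them, with witness $\{c\}$. Every member of the cycle that contains $c$ contains $p(c)$. Hence $G\setminus\{p(c)\}$ lies in only one member of the cycle, a contradiction.
\end{poc}

\subsubsection{Records with the same base}
Fix a base $c$. For single records we use the notation of Step 3, and for clashes that of~\eqref{eq:clash}.

\begin{claim}\label{cl:frames}
Distinct records with base $c$ have distinct frames.
\end{claim}
\begin{poc}
First consider two recorded clashes with the same frame $Q$. Their tips lie outside $K$.

If $|Q\cap K|=2$, then $Q$ determines the two members, and a pair of members is recorded at most once.

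If $Q\cap K=\{w\}$, then both clashes involve the member $c\cup(Q\setminus\{w\})$, whose cover avoids $K$. The first of the two records has kind (R) or (H), and it discards this member. So there is no second record.

If $Q\cap K=\emptyset$, then both records have kind (R), and they have different sets of tips. So we may assume that $a$ is a tip of the second. The witness $cx$ has head $a$, so $cxav\in\cF$ and the witness $ca$ has head $x$. This contradicts (A2).

A single record discards $F=c\cup(Q\setminus\{p\})$, so two single records have different frames. Finally, suppose that a single record and a clash have the same frame. As $p$ is not a tip, the clash involves $F$, whose witness is $ck$. Its other member is $G$ or $G'$, and has a level-$2$ witness different from $ck$. This is impossible in both (S1) and (S2).
\end{poc}

\begin{claim}\label{cl:mixed}
Consider a single record with tip $k$ and a recorded clash with frame $Q$ and tips $x,x'$, both with base $c$. Then $k\notin Q$, and the faces $ckx$ and $ckx'$ are missing.
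\end{claim}
\begin{poc}
Suppose that $k\in Q$. By Lemma~\ref{lem:clash}(1) and Claim~\ref{cl:frames}, $Q=\{k,y,z,u\}$ with $u\ne p$. Then $u$ is a second apex of $F$, so the single record has kind (S2). Thus every member containing $c$ meets both $\{k,y,p\}$ and $\{k,z,p\}$.

It follows that $cuvy,cuvz\notin\cF$. Also $cuvk\notin\cF$, since this set avoids $A_F$. By (A1), $u$ is not a tip. The tips are not $y$ and $z$, because then the clash would involve $F$, whose witness is $ck$. So, by symmetry, the tips are $k$ and $y$, and the member $ckyu$ has witness $cy$. As $cyvu\notin\cF$, this member is regular with head $k$. The clash therefore has kind (H), and its member of level $3$ is $cyzu$. The cover of this member avoids $p$, a contradiction.

So $k\notin Q$. Since $\{k,y,p\}$ meets every triple of $Q$, we have $y,p\in Q$. As $p$ is not a tip, we may assume that $p=a$. The members $ckyp$ and $ckzp$ cannot contain $x'$: such a member would contain $cx'$ and avoid $\{x,b\}$. Hence $ckyz$ avoids $\{x',a\}$, and so it does not contain $x$. Therefore $y=b$ and $z\notin Q$.

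Now $\{k,z,p\}$ is not a cover of $\{c\}$, so the single record has kind (S1). A member containing $ckx$ or $ckx'$ must then be $ckxz$ or $ckx'z$. Both violate~\eqref{eq:cover}.
\end{poc}

\begin{claim}\label{cl:single}
Two single records with base $c$ have distinct tips $k,k'$, and $ckk'$ is missing.
\end{claim}
\begin{poc}
Use primes for the second record, and write $F'=ck'y'z'$. The face $ckp$ determines $\{y,z\}$, so $k\ne k'$ by Claim~\ref{cl:frames}.

Suppose that $k'\in\{y,z\}$. The member $ckk'p$ shows that $k\in\{y',z'\}$. Write $A_F=\{k',u\}$ and $A_{F'}=\{k,u'\}$, where $u\ne u'$ by Claim~\ref{cl:frames}. Then $u'$ is a second apex of $F$, and $u$ is a second apex of $F'$, so both records have kind (S2). Since $\{k',u',p\}$ is a cover of $\{c\}$, we have $ckvu\notin\cF$. So $F$ is regular with head $k'$. By symmetry $F'$ is regular with head $k$, contrary to (A2).

Hence $k'\notin\{y,z\}$, and likewise $k\notin\{y',z'\}$. There is a member $ck'vh$ with $h\in\{y',z'\}$. It meets $\{k,y,p\}$, so $h=y$. It then avoids $\{k,z,p\}$, so the first record has kind (S1). By symmetry so does the second, and thus $z'=h=y\ne z$. The fourth vertex of a member containing $ckk'$ would have to equal both $z$ and $z'$.
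\end{poc}

\subsubsection{Paying for the records}
If $u$ is a tip of a record with base $c$, we say that this record \emph{marks} the pair $cu$ \emph{for} $c$.

\begin{claim}\label{cl:marks}
If a record of weight $1$ marks $cu$ for $c$, then $cu$ is not marked for $u$.
\end{claim}
\begin{poc}
No base lies in $Z$, so assume that $T=cu$ avoids $Z$. Then $T$ can be marked only by records of kind (R), or as the witness of a double member in records of kind (D) or (H). The value of $\deg(Tv)$ determines which alternative occurs.

In the first alternative, all records marking $T$ come from one face. Indeed, if members with witness $T$ and head $z$ claim both $Ty$ and $Ty'$, then only $Tyy'$ can contain $T$ and avoid $z$, and this member claims at most one face. Since our record has weight $1$, it is the only record at that face.

In the second alternative, the two members containing $Tv$ determine the cover of $T$. This cover meets $K$, while the face of a recorded clash avoids $K$. So all records marking $T$ again come from one face $S$. If $T$ were marked for both of its vertices, then the two other members in these records would clash, with base the vertex of $S\setminus T$. By (A3), $S$ avoids $Z$, so both records have kind (D). This gives three double members $Sa$ with distinct $a\in K$, which is impossible.
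\end{poc}

Each missing face has paid at most $1/3$ for heavy pairs. We let it divide a further $2/3$ equally among those of its vertices $c$ for which both of its pairs through $c$ are marked for $c$. The faces $ckk'$ of Claim~\ref{cl:single} are an exception. Such a face has $k,k'\in Z$ and contains no heavy pair, so it gives $1$ to $c$. In total, no missing face pays more than $1$.

We show that the total weight of the records with base $c$ is at most $1$ plus the amount received by $c$. By Lemma~\ref{lem:clash}(2) and Claims~\ref{cl:frames}--\ref{cl:single}, distinct records with base $c$ have disjoint sets of tips. Any two of them yield two missing faces, or one exceptional face.

Suppose that some record with base $c$ has weight $1$. Fix it, and compare every other record with it. By Claim~\ref{cl:marks}, another record of weight $1$ brings $c$ either two shares of $2/3$ or one share of $1$. A record of weight $2/3$ brings two shares of at least $1/3$. This proves the assertion in this case.

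Otherwise there are $r$ records, all of weight $2/3$. They bring $r(r-1)$ shares of at least $2/9$, and
\[
\frac{2r}{3}\le1+\frac{2r(r-1)}{9}
\]
holds for every $r$.

Summing over $c$, we obtain $|\cX|\le n+\mu+O(1)$. By Claim~\ref{cl:valid}, we have achieved~\eqref{eq:goal}, and Lemma~\ref{lem:exchange} completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks and future work}
We have determined $M_3(n)$ up to an additive constant, and the second-order term of $M_d(n)$ up to a factor $O(\log^2d)$. Two natural problems remain.

\subsection{The exact value for $4$-uniform set systems}
The constant in Theorem~\ref{thm:main} comes from the members whose witnesses lie in a bounded set, and from those discarded after the choice of $v$. To prove the conjecture $M_3(n)=\binom{n-1}{3}+n-3$ of Tran and Xu~\cite{TX} along these lines, one would have to account for all of these members exactly. Some lower bound on $n$ is necessary, since $M_3(8)\ge45$ by~\cite{WXZ}.

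\subsection{The second-order term for general $d$}
For $d=2$ and $d=3$, the results of~\cite{WXZ} and Theorem~\ref{thm:main} show that
\[
M_d(n)=\binom{n-1}{d}+\binom{n-4}{d-2}+O_d(n^{d-3}).
\]
It would be interesting to decide whether this holds for every $d$. The error term would be of the right order for $d\ge3$, by~\cite{TX,ZG}. One obstacle for larger $d$ is that a single missing face can be forced by clashes with many different bases. This is also the source of the logarithmic factors in Lemma~\ref{lem:rho}.

\end{document}
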